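# A short proof of the Markov property of local times of Brownian motion indexed by the Brownian tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gall proved that the local time of Brownian motion indexed by the Brownian tree, together with its derivative, is a time-homogeneous Markov process in the space variable. He proved the same for super-Brownian motion. His proof rests on the excursion theory of the Brownian snake. We prove both theorems without excursions or exit measures. We insert a test function with one jump into the exponential martingale of super-Brownian motion, and invert the resulting Laplace transform by computing one residue. The outcome is a product of a factor for the past and a factor for the future.

## 1. Introduction

### 1.1. Setting and statement

Let $\mathbb N_0$ be the $\sigma$-finite measure governing Brownian motion indexed by the Brownian tree, with root label $0$. It is normalized so that the height of the tree exceeds $\varepsilon$ with measure $1/(2\varepsilon)$. Under $\mathbb N_0$, let $Y$ be the occupation measure of the labels.

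For $\alpha>0$, let $\mathbb P_\alpha$ be the law of one-dimensional super-Brownian motion $(X_t)$ with branching mechanism $2u^2$ and $X_0=\alpha\delta_0$. Under $\mathbb P_\alpha$, put $Y=\int_0^\infty X_t\,dt$.

The letter $\mathbb M$ stands for $\mathbb N_0$ or any $\mathbb P_\alpha$, and $\mathbb M[\,\cdot\,]$ for the integral. Apart from the symmetry $x\mapsto -x$, we use only three facts about these models. The first is needed to state the theorem, and the other two are textbook facts.

**(R) Regularity.** The finite nonzero measure $Y$ has a continuous density $(\ell^x)_{x\in\mathbb R}$. Under $\mathbb N_0$ this density is $C^1$ ([2] and scaling). Under $\mathbb P_\alpha$ it is $C^1$ off $0$ and has a right derivative at $0$ [15, Theorem 4]. We write $\dot\ell^x$ for the right derivative.

**(M) Martingale problem** [14, Section II.5]. Under $\mathbb P_\alpha$, the process $X$ dies out in finite time. For $\phi\in C_b^2(\mathbb R)$, the process $\langle X_t,\phi\rangle-\int_0^t\langle X_s,\frac12\phi''\rangle\,ds$ is a continuous local martingale with quadratic variation $4\int_0^t\langle X_s,\phi^2\rangle\,ds$.

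**(P) Poisson decomposition** [8, Chapter IV and Section VI.1]. Under $\mathbb P_1$, the measure $Y$ is distributed as $\sum_kY(\omega_k)$, where $\sum_k\delta_{\omega_k}$ is a Poisson measure with intensity $\mathbb N_0$. Moreover $\mathbb N_0\big(Y((r,\infty))>0\big)<\infty$ for every $r>0$.

Put
$$\xi_x=(\ell^x,\tfrac12\dot\ell^x),\qquad \mathcal F_h=\sigma(\xi_x:-\infty<x\le h).$$
Let $\ell^{h+\cdot}$ be the path $(\ell^{h+x})_{x\ge0}$, an element of $C(\mathbb R_+,\mathbb R_+)$.

**Theorem 1** (Le Gall [9]). *There is a probability kernel $Q$ from $\mathbb R_+\times\mathbb R$ to $C(\mathbb R_+,\mathbb R_+)$ such that, for every $\mathbb M$, every $h\ge0$, every $E\in\mathcal F_h$ and every measurable $G\ge0$,*
$$\mathbb M\big[\mathbf 1_E\,G(\ell^{h+\cdot})\big]=\mathbb M\big[\mathbf 1_E\,QG(\xi_h)\big].\tag{1}$$

The variable $\xi_{h+x}$ is a measurable function of $\ell^{h+\cdot}$, and this function does not depend on $h$. So (1) says that $(\ell^x,\dot\ell^x)_{x\ge0}$ is time-homogeneous Markov, with the same transition kernels under $\mathbb N_0$ and under every $\mathbb P_\alpha$. The case $h=0$ says that $(\ell^x,\dot\ell^x)_{x\ge0}$ and $(\ell^{-x},\dot\ell^{-x})_{x\ge0}$ are independent given $(\ell^0,\dot\ell^0)$. These are all the assertions of Theorems 1 and 2 of [9]. We will also see that $\mathbb N_0$ is $\sigma$-finite on $\sigma(\ell^0)$, so the conditioning makes sense.

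### 1.2. Previous work

To my knowledge, the proof in [9] is the only earlier one. It uses:

- the excursion theory of Abraham and Le Gall [1], and the special Markov property;
- a representation of $\ell^h$ as the total progeny of a branching process of exit measures;
- the Lamperti transformation, and a cyclic transformation of Lévy bridges;
- re-rooting identities;
- moment estimates under the positive excursion measure, which identify $\dot\ell^h$ with a compensated sum of boundary sizes.

Le Gall and Perkins [10] derived a stochastic differential equation for $(\ell,\dot\ell)$, taking the results of [9] as an input. Markov properties for discrete labelled trees appear in Chapuy and Marckert [2], Metz-Donnadieu [12], and Dan and Metz-Donnadieu [3].

### 1.3. What is new

The proof below uses none of the tools just listed, and no result of [9]. It derives Theorem 1 from an explicit product formula.

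For a measure or function $\mu$ on $\mathbb R$, write $\hat\mu(w)=\int e^{-wz}\mu(dz)$. Let
$$\psi(w)=\sqrt{2/3}\;w^{3/2},\qquad \operatorname{Re}w\ge0,$$
and let $p_t$ be the stable density of index $3/2$ with $\hat p_t=e^{t\psi}$. Recall that $p_t(y)=t^{-2/3}p_1(t^{-2/3}y)$, and that $p_1$ is bounded, continuous and strictly positive [16, Chapter 2].

Let $\mathcal C$ be the set of nonnegative continuous functions on $[0,\infty)$ with compact support. For $f\in\mathcal C$, put
$$Y_h^\pm(f)=\int_0^\infty f(x)\,\ell^{h\pm x}\,dx .$$
Lemma 4 attaches to $f$, through an ordinary differential equation, a finite measure $\kappa_f$ on $[0,\infty)$, with $\kappa_0=0$. Define
$$\Psi_f=\psi-\hat\kappa_f,\qquad p_t^f=\sum_{n\ge0}\frac{(-t)^n}{n!}\;p_t*\kappa_f^{*n}.\tag{2}$$
Then $p_t^0=p_t$ and $\hat p^{f}_t=e^{t\Psi_f}$. The series converges locally uniformly, so $p^f_t(y)$ is continuous in $(t,y)\in(0,\infty)\times\mathbb R$.

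Call a pair $(\mathbb M,h)$ with $h\ge0$ *ordinary* unless it is $(\mathbb N_0,0)$. For an ordinary pair, $\mathbb M(\ell^h>0)<\infty$ by (P).

**Theorem 2** (product formula). *Let $(\mathbb M,h)$ be ordinary and let $f\in\mathcal C$. There is a finite measure $\nu$ on $[0,\infty)$, depending only on $(\mathbb M,h,f)$, such that for every $g\in\mathcal C$,*
$$\mathbb M\Big[e^{-Y_h^-(f)-Y_h^+(g)};\ \xi_h\in dt\,dy\Big]=\frac1t\,(\nu*p_t^f)(-y)\;p_t^g(y)\,dt\,dy\qquad\text{on }(0,\infty)\times\mathbb R.\tag{3}$$

The future enters (3) only through $p^g_t(y)$, which does not depend on $\mathbb M$, $h$ or $f$. This is the reason for the Markov property.

### 1.4. Sources of the ideas

The view of $\xi_h$ as the time and position of a stable process is Le Gall's [9]. The exponential martingale is classical. Dirac potentials were used for local times by Mytnik and Perkins [13], and step test functions appear in Hong's formula for $\dot\ell$ [6].

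The analogue of identity (7) below for $h=b=0$ and constant $f,g$ was obtained by Le Gall and Riera [11] through excursion theory. The function $v_f$ of Section 3 is Dynkin's log-Laplace functional for a half-line [4], though we do not use this interpretation.

The residue computation is a continuous form of Lagrange inversion, and it takes the place of the cyclic transformation in [9]. A discrete counterpart of (3) with $f=g=0$ appears in [3].

## 2. An exponential identity

In Sections 2 and 4 we fix an ordinary pair $(\mathbb M,h)$. Put
$$\chi(u)=u\ \text{ if }\mathbb M=\mathbb N_0,\qquad \chi(u)=1-e^{-\alpha u}\ \text{ if }\mathbb M=\mathbb P_\alpha .$$

Let $\phi:\mathbb R\to[0,\infty)$ be left-continuous, and $C^2$ off $h$, with $\phi,\phi',\phi''$ bounded. Write $[\phi]=\phi(h+)-\phi(h-)$ and $[\phi']=\phi'(h+)-\phi'(h-)$. Set
$$A(\phi)=\int_{x\ne h}\big(2\phi^2-\tfrac12\phi''\big)(x)\,\ell^x\,dx-\tfrac12[\phi']\,\ell^h+\tfrac12[\phi]\,\dot\ell^h .$$
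This is the pairing of $\ell$ with $2\phi^2-\frac12\phi''$, where the derivative is taken in the sense of distributions.

**Lemma 3.** *The variable $1-e^{-A(\phi)}$ is $\mathbb M$-integrable, and $\mathbb M\big[1-e^{-A(\phi)}\big]=\chi(\phi(0))$.*

*Proof.* In Steps 1 and 2, $\mathbb M=\mathbb P_\alpha$.

*Step 1: $\phi\in C_b^2(\mathbb R)$ with $0<m\le\phi\le m'$.* By (M),
$$\mathcal E_t(\phi)=\exp\Big(-\langle X_t,\phi\rangle-\int_0^t\langle X_s,2\phi^2-\tfrac12\phi''\rangle\,ds\Big)$$
is a positive local martingale. It starts at $e^{-\alpha\phi(0)}$ and equals $e^{-A(\phi)}$ after extinction.

Choose $r>1$, depending only on $m$ and $m'$, such that $(r-\sqrt r)\,m'\le m$. Then $0\le r\phi-m\le\sqrt r\,\phi$, and therefore
$$\mathcal E_t(\phi)^r\le\mathcal E_t(r\phi-m).$$
The right side is a positive supermartingale whose initial value is at most $1$. So $\mathbb P_\alpha[\mathcal E_T(\phi)^r]\le1$ for all bounded stopping times $T$, and $\mathcal E(\phi)$ is a uniformly integrable martingale. Hence
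$$\mathbb P_\alpha\big[e^{-A(\phi)}\big]=e^{-\alpha\phi(0)},\qquad \mathbb P_\alpha\big[e^{-rA(\phi)}\big]\le1.\tag{4}$$

*Step 2: general $\phi$.* Suppose first that $0<m\le\phi\le m'$. Let $\rho$ be a smooth probability density with compact support in $(0,1)$. Put $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$ and $\phi_\varepsilon=\phi*\rho_\varepsilon$. Then $m\le\phi_\varepsilon\le m'$, and $\phi_\varepsilon\to\phi$ everywhere by left-continuity. Also
$$\phi_\varepsilon''=(\phi''\mathbf 1_{\mathbb R\setminus\{h\}})*\rho_\varepsilon+[\phi']\,\rho_\varepsilon(\cdot-h)+[\phi]\,\rho'_\varepsilon(\cdot-h).$$
By (R), $\int\rho_\varepsilon(x-h)\,\ell^x\,dx\to\ell^h$ and
$$\int\rho_\varepsilon'(x-h)\,\ell^x\,dx=\int_0^1\rho'(u)\,\frac{\ell^{h+\varepsilon u}-\ell^h}{\varepsilon}\,du\longrightarrow-\dot\ell^h .$$
Thus $A(\phi_\varepsilon)\to A(\phi)$ almost surely. The inequality in (4) makes the variables $e^{-A(\phi_\varepsilon)}$ uniformly integrable, so the equality in (4) passes to $\phi$.

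For arbitrary $\phi\ge0$, apply this to $\phi+m$ and let $m\downarrow0$. Since $A(\phi+m)\downarrow A(\phi)$, monotone convergence gives the result.

*Step 3: $\mathbb M=\mathbb N_0$ and $h>0$.* In (P), the masses of the $Y(\omega_k)$ are summable, and only finitely many of these measures charge $(h/2,\infty)$. Hence $A(\phi)=\sum_kA(\phi)(\omega_k)$, with absolute convergence. Apply the exponential formula for Poisson measures [7, Section 3.2] separately to the positive and the negative terms. This gives the integrability, and
$$e^{-\phi(0)}=\mathbb P_1\big[e^{-A(\phi)}\big]=\exp\big(-\mathbb N_0\big[1-e^{-A(\phi)}\big]\big).\qquad\square$$

## 3. An equation on the half-line

A function on $(0,\infty)$ is *completely monotone* (CM) if $(-1)^n$ times its $n$-th derivative is nonnegative for every $n\ge0$. We use the following standard properties [5, Chapter XIII].

- Products and finite pointwise limits of CM functions are CM.
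- If $v\ge0$ and $v'$ is CM, then $e^{-\alpha v}$ is CM.
- A CM function bounded by $C$ is the Laplace transform of a measure on $[0,\infty)$ of mass at most $C$ (Bernstein's theorem).

**Lemma 4.** *For $f\in\mathcal C$ and $\lambda>0$, the problem*
$$\tfrac12v''=2v^2-f\ \text{ on }[0,\infty),\qquad v(0)=\lambda,\tag{5}$$
*has a unique bounded nonnegative solution $v_f(\cdot,\lambda)$. Moreover:*

*(a) For each $x\ge0$, the function $\partial_\lambda v_f(x,\cdot)$ is CM and at most $1$.*

*(b) There is a measure $\kappa_f$ on $[0,\infty)$, of mass at most $\int f$, such that $-\frac12\partial_xv_f(0,\lambda)=\psi(\lambda)-\hat\kappa_f(\lambda)$ for all $\lambda>0$.*

*Proof.* Let $v,\tilde v$ be bounded nonnegative solutions with boundary values $\lambda,\tilde\lambda$. Their difference $d$ satisfies $d''=4(v+\tilde v)d$. So $d^2$ is convex and bounded, hence nonincreasing, and $|d|\le|\lambda-\tilde\lambda|$. This gives uniqueness and the bound in (a).

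For existence, take $c>\lambda$ with $2c^2\ge\sup f$. Put $u=c-v$, $s=c-\lambda$ and $\gamma=\sqrt{8c}$. Then (5) reads $4cu-\frac12u''=2u^2+2c^2-f$, with $u(0)=s$. It suffices to find a solution with values in $[0,c]$ of
$$u(x)=se^{-\gamma x}+\int_0^\infty\frac{e^{-\gamma|x-z|}-e^{-\gamma(x+z)}}{\gamma}\,\big(2u^2+2c^2-f\big)(z)\,dz.\tag{6}$$
The kernel is nonnegative and has integral $(1-e^{-\gamma x})/(4c)$. So for $0\le s\le c$, the right side of (6) preserves the set of functions with values in $[0,c]$.

Iterate this map starting from $u=0$. By induction, the iterates are polynomials in $s$ with nonnegative coefficients. These coefficients increase along the iteration, and they are at most the corresponding coefficients for $f=0$. The increasing limit solves (6). Thus
$$v_f(x,\lambda)=c-\sum_{j\ge0}\beta_j^f(x)\,(c-\lambda)^j\quad(0<\lambda<c),\qquad 0\le\beta_j^f\le\beta_j^0 .$$
So $\partial_\lambda v_f(x,\cdot)$ and $v_f(x,\cdot)-v_0(x,\cdot)$ are power series in $c-\lambda$ with nonnegative coefficients. Since $c$ is arbitrarily large, both are CM. This proves (a).

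For (b), note that $v_0(x,\lambda)=(\lambda^{-1/2}+\sqrt{2/3}\,x)^{-2}$, so $-\frac12\partial_xv_0(0,\lambda)=\psi(\lambda)$. The function $D=v_f-v_0\ge0$ is bounded in $x$, vanishes at $x=0$, and satisfies $\partial_x^2D\ge-2f$. It follows that $\partial_xD(0,\lambda)\le2\int f$, since otherwise $D$ would grow at least linearly. Therefore
$$\tfrac12\partial_xD(0,\lambda)=\lim_{x\downarrow0}\frac{D(x,\lambda)}{2x}$$
is CM in $\lambda$ and bounded by $\int f$. Bernstein's theorem gives $\kappa_f$. $\square$

## 4. Proof of the product formula

Put $V_f(\lambda)=\chi(v_f(h,\lambda))$. By Lemma 4(a), $V_f'$ is CM and at most $\chi'(0)$. Define the finite measure $\nu$ by $\hat\nu=V_f'$.

**Step 1: glue two solutions.** Let $b\in[0,1]$ and set
$$\Theta(w)=\Psi_f(w)+\Psi_g(w+b).$$
For $\lambda>0$, take
$$\phi(x)=\begin{cases}v_f(h-x,\lambda),&x\le h,\\ v_g(x-h,\lambda+b),&x>h.\end{cases}$$
Both $\phi$ and $\phi''$ are bounded, hence so is $\phi'$. We have $\phi(0)=v_f(h,\lambda)$ and $[\phi]=b$, and Lemma 4(b) gives $[\phi']=-2\Theta(\lambda)$. By (5), Lemma 3 becomes
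$$\mathbb M\Big[1-\exp\Big(-Y_h^-(f)-Y_h^+(g)-\Theta(\lambda)\,\ell^h-\tfrac b2\,\dot\ell^h\Big)\Big]=V_f(\lambda).\tag{7}$$

**Step 2: solve $\Theta(\lambda)=a$.** The function $\Theta$ is continuous on $\{\operatorname{Re}w\ge0\}$ and holomorphic in the interior. Since $\kappa_f$ and $\kappa_g$ are finite,
$$|\Theta(w)-2\psi(w)|\le C(1+|w|^{1/2}),$$
uniformly in $b\in[0,1]$. For real $\eta$ we have $\operatorname{Re}2\psi(i\eta)=-\frac2{\sqrt3}|\eta|^{3/2}$. So there is $a_0>0$, independent of $b$, such that for all $a>a_0$ and $\eta\in\mathbb R$,
$$|\Theta(i\eta)-2\psi(i\eta)|\le\tfrac12\big(a+|\eta|^{3/2}\big)\le\tfrac12\operatorname{Re}\big(a-2\psi(i\eta)\big).\tag{8}$$

Thus $|\Theta-2\psi|<|a-2\psi|$ on the boundary of every large half-disc $\{\operatorname{Re}w\ge0,\ |w|\le R\}$. The function $a-2\psi$ has exactly one zero in the right half-plane, and this zero is simple. By Rouché's theorem the same holds for $a-\Theta$. Its zero $\lambda(a)$ is real, because $\Theta(\bar w)=\overline{\Theta(w)}$. By the inverse function theorem, $\lambda'(a)=1/\Theta'(\lambda(a))$.

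Put $\lambda=\lambda(a)$ in (7) and take the right derivative in $a$. This is justified by monotone convergence, since $(1-e^{-\varepsilon\ell^h})/\varepsilon\uparrow\ell^h$ as $\varepsilon\downarrow0$. We obtain
$$\mathbb M\Big[\ell^h\,e^{-Y_h^-(f)-Y_h^+(g)}\,e^{-a\ell^h-b\dot\ell^h/2}\Big]=\frac{\hat\nu(\lambda(a))}{\Theta'(\lambda(a))}.\tag{9}$$

**Step 3: one residue.** Let $q_t=\nu*p_t^f$ and $k_t(y)=e^{-by}p_t^g(y)$. By (2), both are integrable, and
$$\|q_t\|_\infty\,\|k_t\|_1\le Ct^{-2/3}e^{Ct}$$
uniformly in $b\in[0,1]$. After increasing $a_0$, the integral
$$I=\int_0^\infty\!\!\int_{\mathbb R}e^{-at-by}\,(\nu*p_t^f)(-y)\,p_t^g(y)\,dy\,dt=\int_0^\infty e^{-at}\,(q_t*k_t)(0)\,dt$$
therefore converges absolutely for $a>a_0$.

The function $q_t*k_t$ is continuous and integrable, with Fourier transform $\hat\nu(i\eta)e^{t\Theta(i\eta)}$. By (8), $\operatorname{Re}(a-\Theta(i\eta))\ge\frac12(a+|\eta|^{3/2})$. So Fourier inversion and Fubini's theorem apply, and they give the first equality in
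$$I=\frac1{2\pi}\int_{\mathbb R}\frac{\hat\nu(i\eta)}{a-\Theta(i\eta)}\,d\eta=\frac{\hat\nu(\lambda(a))}{\Theta'(\lambda(a))}.\tag{10}$$
For the second equality, close the contour clockwise in the right half-plane. There $\hat\nu/(a-\Theta)$ is $O(|w|^{-3/2})$ at infinity. Its only pole is $\lambda(a)$, with residue $-\hat\nu(\lambda(a))/\Theta'(\lambda(a))$.

Now multiply both sides of (3) by $t$. By (9) and (10), the two resulting measures have the same Laplace transform, absolutely convergent, on the open set $\{a>a_0,\ 0<b<1\}$. They are therefore equal. This proves Theorem 2. $\square$

**Example.** For $(\mathbb P_\alpha,0)$ we have $V_f(\lambda)=1-e^{-\alpha\lambda}$, so $\nu=\alpha\delta_\alpha$. On $\{t>0\}$, the law of $\xi_0$ under $\mathbb P_\alpha$ thus has the strictly positive density
$$\frac\alpha t\,p_t(-\alpha-y)\,p_t(y).\tag{11}$$

## 5. Proof of Theorem 1

For $g\in\mathcal C$, put
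$$H_g(t,y)=\frac{p_t^g(y)}{p_t(y)}\quad(t>0),\qquad H_g(0,y)=1 .$$
This function is continuous on $\{t>0\}$. Comparing (11) with (3) for $(\mathbb P_\alpha,0)$ and $f=0$ shows that $0\le H_g\le1$ almost everywhere, hence everywhere.

We first prove that, for every $\mathbb M$ and every $h\ge0$,
$$\mathbb M\big[\mathbf 1_E\,e^{-Y_h^+(g)}\big]=\mathbb M\big[\mathbf 1_E\,H_g(\xi_h)\big],\qquad E\in\mathcal F_h.\tag{12}$$

**Step 1: ordinary pairs, on $\{\ell^h>0\}$.** Let $F=\Gamma(\xi_h)\,e^{-Y_h^-(f)}$, where $f\in\mathcal C$ and $\Gamma$ is a bounded Borel function vanishing on $\{t=0\}$. Formula (3), used for $(f,g)$ and for $(f,0)$, gives
$$\mathbb M\big[F\,e^{-Y_h^+(g)}\big]=\mathbb M\big[F\,H_g(\xi_h)\big].$$
These variables $F$ form a class closed under products. They generate the trace of $\mathcal F_h$ on $\{\ell^h>0\}$, which is a set of finite measure. The monotone class theorem gives (12) for $E\subset\{\ell^h>0\}$.

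**Step 2: all pairs, on $\{\ell^h=0\}$.** Take $f=0$ and $b=0$, so that $\Theta=2\psi-\hat\kappa_g$. For $a>0$, let $\lambda_g>0$ solve $\Theta(\lambda_g)=a$, and let $\lambda_0$ solve $2\psi(\lambda_0)=a$. Then
$$0\le2\psi(\lambda_g)-2\psi(\lambda_0)\le\textstyle\int g .$$
Since $\psi'(\lambda)\to\infty$ as $\lambda\to\infty$, we get $\lambda_g-\lambda_0\to0$ as $a\to\infty$.

For an ordinary pair, (7) gives
$$\begin{aligned}\mathbb M\big[1-e^{-a\ell^h}\big]&=V_0(\lambda_0)\le\chi'(0)\,\lambda_0,\\ \mathbb M\big[e^{-a\ell^h}\big(1-e^{-Y_h^+(g)}\big)\big]&=V_0(\lambda_g)-V_0(\lambda_0)\le\chi'(0)\,(\lambda_g-\lambda_0).\end{aligned}\tag{13}$$
The two upper bounds do not depend on $h$. By Fatou's lemma they also hold for $(\mathbb N_0,0)$.

Let $a\to\infty$ in the second bound. We find that $Y_h^+(g)=0$ a.e. on $\{\ell^h=0\}$, for every $g\in\mathcal C$. Hence, for every pair,
$$\ell^{h+\cdot}\equiv0\quad\text{a.e. on }\{\ell^h=0\}.\tag{14}$$
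This proves (12) for $E\subset\{\ell^h=0\}$. In particular, (12) now holds in full for ordinary pairs.

**Step 3: the pair $(\mathbb N_0,0)$.** By the first bound in (13), $\mathbb N_0(\ell^0>\varepsilon)<\infty$ for every $\varepsilon>0$. By (14) and symmetry, $\ell^0=0$ would force $Y=0$, so $\ell^0>0$ a.e. Thus $\mathbb N_0$ is $\sigma$-finite on $\sigma(\ell^0)$.

Let $E\in\mathcal F_0$ with $E\subset\{\ell^0>\varepsilon\}$. Then (12) holds for this $E$ and every $h>0$. Let $h\downarrow0$. By (R), $Y_h^+(g)\to Y_0^+(g)$ and $\xi_h\to\xi_0$. Since $H_g$ is bounded, and continuous on $\{t>0\}$, dominated convergence gives (12) at $h=0$. Letting $\varepsilon\downarrow0$ completes the proof of (12).

**Step 4: a single kernel.** Regard $\mathbb N_0+\mathbb P_1$ as a measure on paths $\ell$. Let $\pi$ be the law of $\xi_0$ under this measure, restricted to $\{t>0\}$. It is $\sigma$-finite by Step 3. For $t>0$, let $Q((t,y),\cdot)$ be a regular conditional law of $(\ell^x)_{x\ge0}$ given $\xi_0=(t,y)$ under $\mathbb N_0+\mathbb P_1$. Let $Q((0,y),\cdot)$ be the point mass at the zero path.

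Write $G_g(u)=\exp(-\int gu)$. By (12) at $h=0$, we have $QG_g=H_g$ $\pi$-a.e. The same equality holds on $\{t=0\}$ by definition.

For every pair $(\mathbb M,h)$, the law of $\xi_h$ on $\{t>0\}$ is absolutely continuous with respect to $\pi$. This is clear for $(\mathbb N_0,0)$. For an ordinary pair, this law has a Lebesgue density by (3), and $\pi$-null sets are Lebesgue-null by (11).

So (12) is exactly (1) for $G=G_g$. The functions $G_g$ include the constant $1$, are closed under products, and generate the Borel $\sigma$-field of $C(\mathbb R_+,\mathbb R_+)$. The monotone class theorem gives (1) for all $G$ when $\mathbb M(E)<\infty$. The general case follows because $\mathbb M$ is $\sigma$-finite on $\mathcal F_0\subset\mathcal F_h$. $\square$

**Remark.** The proof identifies the Laplace functional of the future, given $\xi_h=(t,y)$, as $p_t^g(y)/p_t(y)$. This is computed from the single equation (5). The argument does not give the conditional law of the individual excursions above a level. That law is obtained along the way in [9], but it is not part of the two theorems.
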